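\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\ndp}{\mathsf{ndp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
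\newcommand{\Darr}{\mathcal{D}_{\to}}
\newcommand{\Ddia}{\mathcal{D}_{\Diamond}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dsem}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gr}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{(#1.)}\ }

\begin{document}

\title[A Doctrine for the Logic of Categories]{A Doctrine for the Logic of Categories:\\ Dinatural Semantics with Unrestricted Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawvere asked for a hyperdoctrine on categories in which equality is the hom functor. Laretto, Loregian and Veltri axiomatized such directed doctrines and constructed one on preorders. On categories, their semantics loses either the cut rule or the universal property of hom, because dinatural transformations do not compose. We settle the case of categories. No proof-relevant directed doctrine has exactly the profunctors as its predicates. There is one, with all connectives and quantifiers, in which profunctors carry an additional system of relations. Its proofs are dinatural transformations, every dinatural transformation occurs among them, and every solution with the usual presheaves maps to it. A variant has opposite types. We deduce that a derivation with arbitrary cuts yields a dinatural transformation between ordinary ends and coends as soon as its final sequent satisfies an acyclicity condition. Finally, we extend the semantics to dependent types, with $\Sigma$, $\Pi$, opposites, a directed univalent universe of sets, and directed path induction with its uniqueness rule.
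\end{abstract}

\maketitle

\section{Introduction}

A hyperdoctrine in the sense of Lawvere~\cite{Law70} presents a logic by a category of types, a category of predicates and proofs over each type, and a list of adjunctions. Quantifiers are adjoint to weakening, and equality is left adjoint to contraction. Lawvere noticed that this account misbehaves when types are categories and predicates are $\Set$-valued functors. He proposed that equality should there be the hom functor, a predicate of mixed variance. The twisted arrow category would take the role of the diagonal, and types would come with an operation $\op$.

\para{Directed doctrines}
Laretto, Loregian and Veltri~\cite{LLV25} made this proposal precise. Their directed first-order logic (dFOL) has negative, dinatural and positive variables, and its models are \emph{directed doctrines}, in which directed equality is a relative left adjoint to contraction. Their fibres are posets and their main model is on preorders. The logic of categories, which was the subject of Lawvere's question, is left open.

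\para{Dinaturality and cut}
For categories, the same authors offer two partial semantics. In~\cite{LLV26}, proofs are dinatural transformations~\cite{DS70} and quantifiers are ends and coends. The rule for hom is then a bijection, but cut has to be restricted, so there is no doctrine. In~\cite{LLV25}, proofs are arbitrary families of functions. These compose, but the rule for hom is no longer a bijection, and naturality and the Yoneda lemma are lost. Figure~\ref{fig:models} summarizes the situation.

\begin{figure}[h]
\begin{tabular}{l|l|c|c}
\textbf{Types} & \textbf{Proofs} & \textbf{Cut} & \textbf{Rule for hom is bijective}\\ \hline
Preorders \cite{LLV25} & irrelevant & yes & yes\\
Categories \cite{LLV26} & dinatural transformations & restricted & yes\\
Categories \cite{LLV25} & arbitrary families & yes & no\\
Categories (here) & relation-preserving dinaturals & yes & yes
\end{tabular}
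\caption{Semantics of directed logic.}\label{fig:models}
\end{figure}

\para{Decorations}
Let $A:C^\op\times C\to\Set$ and $f:a\to b$. An element of $A(a,a)$ can correspond to an element of $A(b,b)$ along $f$ in two senses. They may have a common origin in $A(b,a)$, or a common image in $A(a,b)$. Call these relations $\flat$ and $\sharp$. A dinatural transformation takes $\flat$-related elements to $\sharp$-related ones, and this mismatch is why composition fails. We let each predicate carry its own relation, lying between the two.

\subsection{Contribution}
We read the axioms of~\cite{LLV25} proof-relevantly, with categories in place of posets and bijections in place of bi-implications, and prove the following over $\Cat$.

\begin{itemize}[leftmargin=1.2em]
\item \emph{Impossibility.} No such doctrine has the categories of profunctors as its fibres over contexts without dinatural variables, whatever it does over the other contexts (Theorem~\ref{thm:nogo}). Dinatural transformations over $C$ compose only when $C$ is a groupoid (Theorem~\ref{thm:groupoid}).

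\item \emph{Existence.} Decorated profunctors form such a doctrine (Theorem~\ref{thm:main}). Ordinary profunctors embed fully faithfully in two ways, $\flat$ and $\sharp$. Dinatural transformations $A\to B$ are exactly the proofs $\flat A\to\sharp B$, ends are $\forall\sharp$, and coends are $\exists\flat$ (Theorem~\ref{thm:comparison}). One version, $\Darr$, has the ordinary presheaf categories as fibres over contexts of a single variance. Another, $\Ddia$, supports $\op$ and substitution along all functors of mixed variance (Theorem~\ref{thm:op}).

\item \emph{Universality.} Every doctrine with the ordinary presheaf categories over contexts of a single variance maps to $\Darr$, preserving products and directed equality (Theorem~\ref{thm:universal}). So both dinaturality and the decorations are consequences of the axioms.

\item \emph{Cut for ordinary ends and coends.} A derivation with arbitrary cuts yields a dinatural transformation between the ordinary interpretations of its two sides, provided the negative ends and positive coends of its \emph{final sequent} are loop-free (Theorem~\ref{thm:transfer}). For quantifiers over conjunctions of atoms, any loop gives a counterexample (Theorem~\ref{thm:sharp}).

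\item \emph{Dependent types.} We identify a class of categories in a model of extensional Martin-L\"of type theory that contains all small categories and a universe of sets, and is closed under $\Sigma$, $\Pi$ and $\op$ (Theorem~\ref{thm:closure}). Each member satisfies directed path induction over its twisted arrow category, with uniqueness, and all its dinatural transformations compose (Theorem~\ref{thm:J}).
\end{itemize}

\noindent Opposite types and type dependency are both listed as future work in~\cite{LLV25}. We do not claim that dFOL is complete for categories, and Remark~\ref{rem:incomplete} shows that it is not complete for $\Darr$.

\subsection{Related work}
Our tools come from relational parametricity~\cite{Rey83}. Reflexive graphs of categories are used in~\cite{OT95,RR94,DR04}, and our universal quantifier is a parametric limit in the sense of Dunphy and Reddy~\cite{DR04}. The families of Section~\ref{sec:fam} and their universe are the discrete, proof-irrelevant types of Atkey, Ghani and Johann~\cite{AGJ14}. That parametricity implies dinaturality is due to Plotkin and Abadi~\cite{PA93}, and the argument that places a logical relation between $\flat$ and $\sharp$ appears in~\cite[Lemma~7.6]{DHPP26}. These works concern type variables. Here the variables range over arbitrary categories and hom is an equality predicate.

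Composable classes of dinatural transformations are known in realizability models~\cite{BFSS90,FRR92} and for definable transformations~\cite{GSS92}. For $\Set$-valued functors, Theorem~\ref{thm:transfer} extends the latter result from the simply typed $\lambda$-calculus to hom, ends and coends. Eilenberg and Kelly~\cite{EK66}, Petri\'c~\cite{Pet03}, and McCusker and Santamaria~\cite{MS21} show that a composite is dinatural when its graph is acyclic. Lemma~\ref{lem:loop} borrows their method of moving one variable at a time, but our condition is on the sequent and ignores the derivation. Strong dinatural transformations~\cite{PR98} compose, and are the proofs $\sharp A\to\sharp B$ of $\Darr$. Neumann~\cite{Neu26} generalizes them using relations that are closed under composition. We do not ask relations to compose.

Melli\`es and Zeilberger~\cite{MZ16} address Lawvere's question in linear logic, and New and Licata~\cite{NL23} give an ordered linear calculus of profunctors. The logic treated here has all structural rules. Our $\Sigma$, $\Pi$ and $\op$ are those of the category models~\cite{LH11,Nor19,AN24}. In~\cite{Nor19,AN24} mixed variance is handled through groupoids. Chu and North~\cite{CN26} instead twist a profunctor into a two-sided fibration, which for $\Set$-valued profunctors is our $\sharp$, and have restricted $\Pi$-types. In the simplicial type theory of Riehl and Shulman~\cite{RS17}, naturality is automatic because of an interval, and Section~\ref{sec:dependent} rests on the same idea. Gratzer, Weinberger and Buchholtz~\cite{GWB24,GWB25} add a directed univalent universe and opposites to that theory by means of modalities. Here a category and its opposite share one type of objects, so no modality is needed.

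\subsection{Structure of the paper}
Section~\ref{sec:syntax} recalls dFOL and states the axioms, and Section~\ref{sec:examples} gives the obstructions. Section~\ref{sec:semantics} constructs the doctrine. Section~\ref{sec:interpretation} compares it with ordinary ends and coends, Section~\ref{sec:dependent} treats dependent types, and Section~\ref{sec:conclusion} concludes.

\section{Syntax and Proof-Relevant Doctrines}\label{sec:syntax}

The types and terms of dFOL~\cite{LLV25} are those of the simply typed $\lambda$-calculus. We read them as small categories and functors. A polarized context $[\Theta\mid\Delta\mid\Gamma]$ lists negative, dinatural and positive variables. The atoms are $s\le t$ and $P(s\mid t)$, where $s$ uses variables of $\Theta,\Delta$ and $t$ uses variables of $\Gamma,\Delta$. Formulas are built with $\top,\bot,\land,\lor,\Rightarrow$ and with quantifiers for each kind of variable. In $\psi\Rightarrow\varphi$, the formula $\psi$ lives in the swapped context $[\Gamma\mid\Delta\mid\Theta]$. An occurrence of a variable in an atom is \emph{negative} if it is in $s$ and \emph{positive} if it is in $t$, and passing to the left of an implication reverses its polarity.

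The rules are those of intuitionistic logic, including cut and substitution, with three adjustments. A variable that occurs with only one polarity may be moved in and out of $\Delta$. Implication is curried after all variables have been moved into $\Delta$. Directed equality obeys the following invertible rule, in which $a,b,z$ do not occur in $\Phi$:
\[
\frac{[\Theta\mid\Delta,z\mid\Gamma]\ \ \Phi\vdash\varphi(z,z)}{[\Theta,a\mid\Delta\mid\Gamma,b]\ \ a\le b,\Phi\vdash\varphi(a,b)}.
\]

\begin{defi}[Polarization category {\cite{LLV25}}]
The objects of $\ndp(\Cat)$ are triples $(\Theta|\Delta|\Gamma)$ of small categories. A morphism $f$ to $(\Theta'|\Delta'|\Gamma')$ consists of functors $\eta:\Theta\times\Delta\to\Theta'$, $\delta:\Delta\to\Delta'$ and $\rho:\Gamma\times\Delta\to\Gamma'$. Morphisms compose like the functors $\hat f(n,d,p)=(\eta(n,d),\delta d,\rho(p,d))$. \emph{Weakenings} are the projections. \emph{Lifts} and \emph{contractions} are the morphisms
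\[
(\Theta|\Delta\times X\times Y|\Gamma)\to(\Theta\times X|\Delta|\Gamma\times Y),
\qquad
(\Theta|\Delta\times C|\Gamma)\to(\Theta\times C|\Delta|\Gamma\times C)
\]
that permute the factors and duplicate $C$, respectively.
\end{defi}

We write $\wk$, $\ell$ and $\ct$ for reindexing along these, and suppress the coherence isomorphisms of products.

\begin{defi}[Proof-relevant directed doctrine]\label{def:doctrine}
A \emph{proof-relevant directed doctrine} on $\Cat$ is a functor $\cP:\ndp(\Cat)^\op\to\CAT$ with the following properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=2.8em]
\item Every $\ell$ is fully faithful.
\item The fibres have finite products and coproducts, preserved by reindexing.
\item For $A\in\cP(\Gamma|\Delta|\Theta)$ and $B\in\cP(\Theta|\Delta|\Gamma)$ there are $A\Rightarrow B\in\cP(\Theta|\Delta|\Gamma)$ and $\ev:\ell(A\Rightarrow B)\times\ell A\to\ell B$ in $\cP(1|\Theta\times\Delta\times\Gamma|1)$ inducing bijections
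\[\mathrm{Hom}(\Phi,A\Rightarrow B)\cong\mathrm{Hom}(\ell\Phi\times\ell A,\ell B).\]
For $f=(\eta,\delta,\rho)$, the pair $(f^*(A\Rightarrow B),\hat f^*\ev)$ is such an implication from $(\rho,\delta,\eta)^*A$ to $f^*B$.
\item Weakening in each of the three zones has both adjoints, satisfying the Beck--Chevalley condition.
\item For each $C$ there are $E_C\in\cP(C|1|C)$ and $\refl:\top\to\ct E_C$ such that $k\mapsto\ct(k)\circ\langle\refl,\id\rangle$ is a bijection
\[\mathrm{Hom}(\wk E_C\times\wk\Phi,\varphi)\cong\mathrm{Hom}(\wk\Phi,\ct\varphi)\]
for all $\Phi\in\cP(\Theta|\Delta|\Gamma)$ and $\varphi\in\cP(\Theta\times C|\Delta|\Gamma\times C)$.
\item The functor $\ct:\cP(\Theta\times\Delta|1|\Gamma\times\Delta)\to\cP(\Theta|\Delta|\Gamma)$ is bijective on objects.
\end{enumerate}
\end{defi}

For posetal fibres these are the directed doctrines of~\cite{LLV25} with finite joins. Axiom (P5) is their relative adjunction, and (P6) is their no-dinatural-variance condition. By (P3), the fibres over $(1|\Delta|1)$ are cartesian closed.

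A \emph{profunctor on $(X,Y)$} is a functor $X^\op\times Y\to\Set$. For profunctors $A,B$ on $(C,C)$, a family $\alpha_z:A(z,z)\to B(z,z)$ is \emph{dinatural} if
\[
B(a,f)\,\alpha_a\,A(f,a)=B(f,b)\,\alpha_b\,A(b,f)\ :\ A(b,a)\to B(a,b)\qquad\text{for all }f:a\to b.
\]
Fix a category, a functor or a profunctor for each symbol of a signature. The \emph{ordinary interpretation} of a formula is the profunctor $\sem\varphi$ on $(\Theta\times\Delta,\Gamma\times\Delta)$ obtained by reading $\le$ as $\hom$, $\forall$ as an end, $\exists$ as a coend, and the other connectives pointwise. In particular $(A\Rightarrow B)(x,y)=B(x,y)^{A(y,x)}$.

\section{Examples and Obstructions}\label{sec:examples}

Let $\two$ be the category $0\to1$.

\begin{exa}[The ordinary interpretation is unsound]
Reflexivity and cut derive
\[\forall z.\,(z\le z\Rightarrow D(z\mid z))\ \vdash\ \forall z.\,D(z\mid z).\]
On $\two$, let $D(1,0)=\emptyset$, $D(0,0)=\{0\}$, $D(1,1)=\{1\}$ and $D(0,1)=\{0,1\}$, with inclusions as actions. The left side is a singleton, since $\hom(1,0)$ is empty. The right side is empty.
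\end{exa}

\begin{thm}[Only groupoids]\label{thm:groupoid}
Dinatural transformations between profunctors on $(C,C)$ are closed under composition if and only if $C$ is a groupoid.
\end{thm}
\begin{proof}
One direction is well known. Over a groupoid, dinaturality says that $\alpha$ commutes with the bijections $A(f^{-1},f)$, and this property is closed under composition.

Conversely, fix an object $a$. The family $\alpha_z:C(a,z)\to C(a,z)\times C(z,z)$, $u\mapsto(u,\id)$, is dinatural. For $m:z\to z$, let $T(m)$ be the colimit of the chain of presheaves $C(-,z)\to C(-,z)\to\cdots$ induced by $m$. Put $\beta_z(u,m)=1$ if $u$ followed by the first coprojection is an isomorphism $C(-,a)\to T(m)$, and $\beta_z(u,m)=0$ otherwise.

Given $g:z\to z'$ and $r:z'\to z$, the chains for $rg$ and $gr$ are cofinal in the alternating chain $g,r,g,\dots$. So $T(rg)\cong T(gr)$, and the first coprojection of $T(rg)$ is $g$ followed by that of $T(gr)$. Hence $\beta_z(u,rg)=\beta_{z'}(gu,gr)$, which says that $\beta$ is dinatural into the constant profunctor $\{0,1\}$. Now $\beta\alpha(u)=1$ exactly when $u$ is invertible. If $\beta\alpha$ is dinatural, then $\beta\alpha(f)=\beta\alpha(\id_a)=1$ for every $f$ with domain $a$.
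\end{proof}

One might try to keep profunctors and natural transformations, and change only the proofs in dinatural contexts. This also fails.

\begin{thm}[Profunctors do not form a directed doctrine]\label{thm:nogo}
No functor $\cP$ satisfying \textup{(P1)--(P3)} has $\cP(X|1|Y)=[X^\op\times Y,\Set]$ for all $X,Y$, with reindexing between these fibres given by precomposition.
\end{thm}
\begin{proof}
Let $H=\hom_\two$ and let $K$ be constant at $\{0,1\}$, both in $\cP(\two|1|\two)$. Reindexing along points and using (P3) gives $(H\Rightarrow B)(x,y)\cong B(x,y)^{H(y,x)}$ for every $B$, with $\ev$ acting as evaluation. We need no knowledge of the functorial action of $H\Rightarrow B$.

The profunctor $H\Rightarrow H$ is empty at $(1,0)$ and a singleton elsewhere, so it is isomorphic to $H$. By (P3), $\ct(H\Rightarrow H)$ is an exponential in $\cP(1|\two|1)$. Transposing the identity of $\ct H$ therefore gives a morphism $r:\top\to\ct H$.

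Next, $H(1,0)$ is empty and $(H\Rightarrow K)(0,1)$ is a singleton. Every non-identity arrow of $\two^\op\times\two$ starts at $(1,0)$ or ends at $(0,1)$, so every family of functions $H\to(H\Rightarrow K)$ is natural. Choose one, $m$, that sends $\id_z$ to the function with value $z$. Then
\[\ev\circ\langle\ct(m)\circ r,\ r\rangle:\top\to\ct K\]
has value $z$ at the object $z$. Its domain and codomain are lifts of constant functors in $\cP(1|1|\two)$. By (P1) it comes from a natural transformation between them, so its two values agree. This is a contradiction.
\end{proof}

\section{Doctrinal Semantics}\label{sec:semantics}

\subsection{Families over graphs}\label{sec:fam}
By a \emph{graph} we mean a reflexive directed multigraph. An edge $e$ has endpoints $e_0,e_1$, and $rv$ is the reflexive edge at $v$.

\begin{defi}[Family]
A \emph{family} $A$ over a graph $G$ consists of a set $A_v$ for each vertex and a relation $A[e]\subseteq A_{e_0}\times A_{e_1}$ for each edge, such that $A[rv]$ is equality. Morphisms are families of functions that preserve the relations. They form a category $\Fam(G)$, and each graph map $p$ gives a reindexing functor $p^*$.
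\end{defi}

\begin{lem}\label{lem:fam}
$\Fam(G)$ is cartesian closed and has finite coproducts, and reindexing preserves this structure. For $p:H\to G$, the functor $p^*$ has adjoints $\exists_p\dashv p^*\dashv\forall_p$, stable under pullback of $p$.
\end{lem}
\begin{proof}
Products and coproducts are taken on sets and on relations. The exponential has $(A\Rightarrow B)_v=B_v^{A_v}$, and $(h,h')$ is related over $e$ when $h\times h'$ maps $A[e]$ into $B[e]$.

An element of $(\forall_pA)_v$ is a choice of $w_h\in A_h$ for each $h$ over $v$, such that $(w_{\epsilon_0},w_{\epsilon_1})\in A[\epsilon]$ for all $\epsilon$ over $rv$. A pair $(w,w')$ is related over $e$ when $(w_{\epsilon_0},w'_{\epsilon_1})\in A[\epsilon]$ for all $\epsilon$ over $e$. For $e=rv$ this holds if $w=w'$, and the edges $\epsilon=rh$ give the converse.

The set $(\exists_pA)_v$ is the quotient of $\coprod_{ph=v}A_h$ that identifies $(\epsilon_0,u)$ with $(\epsilon_1,u')$ whenever $\epsilon$ lies over $rv$ and $(u,u')\in A[\epsilon]$. The pairs related over $e$ are the $([\epsilon_0,u],[\epsilon_1,u'])$ with $\epsilon$ over $e$ and $(u,u')\in A[\epsilon]$. For $e=rv$ this is equality.

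Both adjunctions are given by transposing families of functions. Preservation of the relations that lie over reflexive edges of $G$ says that the transpose is well defined. Preservation of all relations says that it is a morphism. The formulas mention only the vertices and edges over a given vertex or edge, so they are stable under pullback.
\end{proof}

\subsection{The doctrine of decorated profunctors}
The construction depends on a \emph{shape} $\Sh$, a poset with least element $s$, greatest element $t$ and two marked elements $0,1$. We use two shapes:
\[
\text{the \emph{arrow}: } s=0<1=t,\qquad
\text{the \emph{diamond}: } s<0<t,\ s<1<t,\text{ with $0,1$ incomparable.}
\]
Statements that do not name the shape hold for both.

The graph $NC$ has the objects of $C$ as vertices and the functors $e:\Sh\to C$ as edges. The endpoints of $e$ are its values $e_0,e_1$, and the reflexive edges are the constant functors. The functor $N$ preserves products. We write $e_{ij}$ for the image of $i\le j$. A \emph{cell} $\theta:e\to e'$ is a natural transformation, and its \emph{endpoints} are $(\theta_0,\theta_1)$.

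An arrow $f:a\to b$ gives an edge $\gr f$, by precomposition with the map $\Sh\to\two$ that sends $s,0$ to $0$ and $1,t$ to $1$. There are cells
\begin{equation}\label{eq:cells}
ra\to\gr f\ \text{ with endpoints }(\id_a,f),\qquad \gr f\to rb\ \text{ with endpoints }(f,\id_b).
\end{equation}
For the arrow shape, edges are arrows, $\gr f=f$, and cells are commutative squares.

\begin{defi}[Decorated profunctor]
A \emph{decoration} of a profunctor $A$ on $(X,Y)$ assigns to edges $e$ of $NX$ and $e'$ of $NY$ a relation $A[e,e']\subseteq A(e_0,e'_0)\times A(e_1,e'_1)$, subject to two conditions.
\begin{enumerate}[label=(R\arabic*),leftmargin=2.8em]
\item $A[rx,ry]$ is equality.
\item For cells $\theta:d\to e$ and $\theta':e'\to d'$, the map $A(\theta_0,\theta'_0)\times A(\theta_1,\theta'_1)$ sends $A[e,e']$ into $A[d,d']$.
\end{enumerate}
We write $UA$ for the underlying profunctor of a decorated profunctor $A$.
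\end{defi}

\begin{defi}[The doctrine $\cD$]
The objects of $\cD(\Theta|\Delta|\Gamma)$ are the decorated profunctors on $(\Theta\times\Delta,\Gamma\times\Delta)$. Restricting such an $A$ along the diagonal of $N\Delta$ gives a family $|A|$ over $N(\Theta\times\Delta\times\Gamma)$. Morphisms $A\to B$ are morphisms of families $|A|\to|B|$.

Reindexing along $f=(\eta,\delta,\rho)$ precomposes the first argument with $(n,d)\mapsto(\eta(n,d),\delta d)$ and the second with $(p,d)\mapsto(\rho(p,d),\delta d)$. Then $|f^*A|=(N\hat f)^*|A|$, which defines $f^*$ on morphisms. We write $\Darr$ and $\Ddia$ to indicate the shape.
\end{defi}

\begin{thm}[The doctrine of categories]\label{thm:main}
$\cD$ is a proof-relevant directed doctrine on $\Cat$, and its directed equality has $\hom$ as underlying profunctor.
\end{thm}
\begin{proof}
Axiom (P6) holds by definition, and (P1) holds because $|\ell A|=|A|$. For (P2), take products and coproducts of the sets and of the relations.

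\emph{Implication.} For $A$ on $(Y,X)$ and $B$ on $(X,Y)$, decorate the pointwise implication by relating $(h,h')$ over $(e,e')$ when $h\times h'$ maps $A[e',e]$ into $B[e,e']$. Condition (R1) is clear. Cells act by $h\mapsto B(\theta_i,\theta'_i)\circ h\circ A(\theta'_i,\theta_i)$, so (R2) follows from (R2) for $A$ and $B$. The construction commutes with precomposition, and $|A\Rightarrow B|=|A|\Rightarrow|B|$. So Lemma~\ref{lem:fam} gives (P3).

\emph{Quantifiers.} Let $A$ be decorated on $(X\times C,Y\times C)$. Restrict it along the diagonal of $NC$, and apply $\forall_p$ or $\exists_p$ for the projection $p:NX\times NY\times NC\to NX\times NY$. Call the results $\forall A$ and $\exists A$. Let arrows of $X$ and $Y$ act on components and on representatives.

Apply (R2) for $A$ to the cells $(\theta,\id_\epsilon)$ and $(\theta',\id_\epsilon)$. For constant $\theta,\theta'$ this shows that the actions are well defined. For general $\theta,\theta'$ it gives (R2) for $\forall A$ and $\exists A$. By stability under pullback, both constructions commute with precomposition in $X$ and $Y$, and $|\forall A|=\forall|A|$ and $|\exists A|=\exists|A|$. This is (P4) for the dinatural zone. For the other two zones, first lift the bound variable and use (P1).

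\emph{Directed equality.} Put
\[\hom[e,e']=\{(\theta_0,\theta_1)\mid\theta:e\to e'\text{ is a cell}\}.\]
Cells between constant edges are constant, which gives (R1). Composition of cells gives (R2). Identity cells show that $\refl_z=\id_z$ is a morphism.

For $\varphi$ as in (P5), write $\varphi_\gamma(a,b)$ and $\varphi_g[e,e']$ for the sets and relations of $|\varphi|$, where $\gamma$ is a vertex and $g$ an edge of $N(\Theta\times\Delta\times\Gamma)$. Given $h:\wk\Phi\to\ct\varphi$, define
\[J(h)_{\gamma,a,b}(f,u)=\varphi_\gamma(a,f)\big(h_{\gamma,a}(u)\big).\]
Let $(u,u')\in\Phi[g]$ and let $\theta:e\to e'$ be a cell. Then $(h(u),h(u'))\in\varphi_g[e,e]$, and by (R2) the cell $\theta$ carries this pair into $\varphi_g[e,e']$. So $J(h)$ is a morphism, and $J(h)(\id,u)=h(u)$.

It remains to see that a morphism $k:\wk\hom\times\wk\Phi\to\varphi$ is determined by its values on identities. Let $f:a\to b$. By the first cell in~\eqref{eq:cells}, $(\id_a,f)\in\hom[ra,\gr f]$, so
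\[\big(k(\id_a,u),\,k(f,u)\big)\in\varphi_{r\gamma}[ra,\gr f].\]
Acting with the second cell in~\eqref{eq:cells} gives
\[\big(\varphi_\gamma(a,f)\,k(\id_a,u),\ k(f,u)\big)\in\varphi_{r\gamma}[ra,rb].\]
By (R1) these two elements are equal. This proves (P5).
\end{proof}

\subsection{Dinatural transformations, ends and coends}
Let $A$ be a profunctor, let $e,e'$ be edges, and let $i\in\{0,1\}$. For $u\in A(e_t,e'_s)$ and $v\in A(e_i,e'_i)$, put
\[u|_i=A(e_{it},e'_{si})u\in A(e_i,e'_i),\qquad v^\uparrow=A(e_{si},e'_{it})v\in A(e_s,e'_t).\]
Define
\[\flat A[e,e']=\{(u|_0,u|_1)\mid u\in A(e_t,e'_s)\},\qquad \sharp A[e,e']=\{(v,v')\mid v^\uparrow=v'^\uparrow\}.\]
The maps $u\mapsto u|_i$ and $v\mapsto v^\uparrow$ are identities over constant edges and commute with the action of cells. So $\flat A$ and $\sharp A$ are decorations. They commute with reindexing, and natural transformations preserve each of them.

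\begin{thm}[Comparison with profunctors]\label{thm:comparison}\leavevmode
\begin{enumerate}[leftmargin=2em]
\item Every decoration of $A$ lies between $\flat A$ and $\sharp A$.
\item Every morphism of $\cD(\Theta|\Delta|\Gamma)$ is dinatural over $\Theta\times\Delta\times\Gamma$. The morphisms $\flat A\to\sharp B$ are exactly the dinatural transformations $A\to B$.
\item The functor $U:\cD(X|1|Y)\to[X^\op\times Y,\Set]$ has fully faithful adjoints $\flat\dashv U\dashv\sharp$. In $\Darr$, it is an isomorphism when $X=1$ or $Y=1$, and directed equality is $\sharp\hom$.
\item $\flat A\Rightarrow\sharp B=\sharp(A\Rightarrow B)$, $\ \forall\sharp A=\sharp\int_cA$, and $\ \exists\flat A=\flat\int^cA$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Every edge has cells $re_s\to e\to re_t$. They carry the equality relation $A[re_t,re'_s]$ into $A[e,e']$, and carry $A[e,e']$ into the equality relation $A[re_s,re'_t]$.

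(2) By lifting, we may assume $\Theta=\Gamma=1$. Dinaturality at $f$ says precisely that $\alpha$ maps $\flat A[\gr f,\gr f]$ into $\sharp B[\gr f,\gr f]$. So every morphism is dinatural, by (1). Conversely, let $\alpha$ be dinatural and $u\in A(e_t,e_s)$. Dinaturality at $e_{si}$, applied to $A(e_{it},e_s)u$ and followed by $B(e_s,e_{it})$, gives
\[\big(\alpha_{e_i}(u|_i)\big)^\uparrow=B(e_s,e_{st})\,\alpha_{e_s}\,A(e_{st},e_s)\,u.\]
The right side does not depend on $i$.

(3) Over $(X|1|Y)$, dinaturality at $(f,\id)$ and $(\id,g)$ is naturality, so $U$ is a functor. The adjunctions follow from (1), because natural transformations preserve $\flat$ and $\sharp$. The adjoints are fully faithful since $U\flat=U\sharp=\id$. Now take the arrow shape. If $A$ depends on only one argument, then $\flat A$ and $\sharp A$ are both the graph of its action, so the decoration is unique. Finally, $\hom[e,e']$ and $\sharp\hom[e,e']$ both consist of the commutative squares.

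(4) In the first equation, both sides relate $(h,h')$ when $h(u|_0)^\uparrow=h'(u|_1)^\uparrow$ for all $u$.

For the second, let $w$ be an element of an end and $g:c\to c'$. Write $w_g$ for the common image of $w_c$ and $w_{c'}$ under $g$. If $w$ lies over $(e_i,e'_i)$ and $\epsilon$ is an edge of $NC$, then
\[(w_{\epsilon_i})^\uparrow=(w^\uparrow)_{\epsilon_{st}}.\]
With $e,e'$ constant, this shows that elements of the end belong to $\forall\sharp A$, and the edges $\epsilon=\gr g$ give the converse. With $e,e'$ arbitrary, it shows that $w,w'$ are related exactly when $w^\uparrow=w'^\uparrow$.

For the third, let $g:c\to c'$ and let $u$ have $C$-arguments $(c',c)$. Write $[g,u]$ for the common class in the coend of the two images of $u$ under $g$. For $u\in A((e_t,\epsilon_t),(e'_s,\epsilon_s))$ we have, in the coend,
\[[\epsilon_i,u|_i]=[\epsilon_{st},u]\,|_i.\]
With $e,e'$ constant, this shows that the identifications made by $\exists\flat A$ hold in the coend, and the edges $\epsilon=\gr g$ give the converse. With $e,e'$ arbitrary, it shows that the related pairs are the $(\xi|_0,\xi|_1)$ with $\xi=[\epsilon_{st},u]$. Every element $\xi$ of the coend over $(e_t,e'_s)$ has this form.
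\end{proof}

Relations between $\flat$ and $\sharp$ account for every case in which dinatural transformations compose.

\begin{cor}[Criterion for composition]
Let $S$ be a collection of dinatural transformations over $C$. All finite composites of members of $S$ are dinatural if and only if each profunctor $A$ involved carries relations $\flat A[e,e]\subseteq R_A[e]\subseteq\sharp A[e,e]$ that the members of $S$ preserve.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:comparison}(2). For necessity, let $R_B[e]$ be the union of the images of $\flat A[e,e]$ under all composites $A\to B$, including the empty one. It lies in $\sharp B[e,e]$ by the same result.
\end{proof}

\subsection{Opposite types}
The diamond is isomorphic to its opposite by a map that fixes the marked elements. This is the reason for introducing it.

\begin{thm}[Opposites and mixed variance]\label{thm:op}
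There are isomorphisms
\[\Ddia(\Theta\times C|\Delta|\Gamma)\cong\Ddia(\Theta|\Delta|\Gamma\times C^\op),\qquad
\Ddia(\Theta|\Delta\times C|\Gamma)\cong\Ddia(\Theta|\Delta\times C^\op|\Gamma)\]
that leave underlying sets and functions unchanged and identify $\hom_{C^\op}(a,b)$ with $\hom_C(b,a)$. Every functor $F:\Delta'^\op\times\Delta'\to\Delta$ induces a substitution functor $F^*:\Ddia(1|\Delta|1)\to\Ddia(1|\Delta'|1)$ with $(F^*A)(x,y)=A(F(y,x),F(x,y))$. All of these commute with the connectives and quantifiers.
\end{thm}
\begin{proof}
Exchanging $s$ and $t$ turns an edge $e$ of $NC$ into an edge $\bar e$ of $N(C^\op)$ with the same endpoints. This is an isomorphism of graphs. It turns cells $e\to e'$ into cells $\bar e'\to\bar e$ with the same endpoints, which gives the claim about $\hom$. It also identifies decorated profunctors on $(X\times C,Y)$ with decorated profunctors on $(X,Y\times C^\op)$. Using this once gives the first isomorphism, and using it on both copies of $C$ gives the second. In each case $|A|$ is transported along $NC\cong N(C^\op)$.

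Put $(F^*A)[e,e']=A[F(\bar e',e),F(\bar e,e')]$. Cells $d\to e$ and $e'\to d'$ induce cells $F(\bar d',d)\to F(\bar e',e)$ and $F(\bar e,e')\to F(\bar d,d')$, so this is a decoration. The family $|F^*A|$ is the reindexing of $|A|$ along the graph map $e\mapsto F(\bar e,e)$, which defines $F^*$ on morphisms. The last claim holds because the constructions of Theorem~\ref{thm:main} are made separately over each pair of vertices and each pair of edges.
\end{proof}

\subsection{Universality}
Call a proof-relevant directed doctrine \emph{standard} if $\cP(1|1|Y)=[Y,\Set]$ and $\cP(X|1|1)=[X^\op,\Set]$, with reindexing by precomposition. By Theorem~\ref{thm:comparison}(3), $\Darr$ is standard.

\begin{thm}[Every standard doctrine maps to $\Darr$]\label{thm:universal}
If $\cP$ is standard, then evaluation at objects defines a natural transformation $V:\cP\to\Darr$. It is the identity on the fibres over $(1|1|Y)$ and $(X|1|1)$, and it preserves finite products and directed equality.
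\end{thm}
\begin{proof}
We use (P1) in the following form. Fix all variables of a morphism but one, and suppose its domain and codomain are both covariant, or both contravariant, in the remaining variable. Then its values form a natural transformation.

Let $A\in\cP(X|1|Y)$. Reindexing along points gives sets $VA(x,y)$, functorial in each variable separately. Relate two elements over $(e,e')$ if they are the values at $z=0,1$ of a morphism $\top\to A(ez,e'z)$ in $\cP(1|\two|1)$. Then (R1) follows from (P1).

Apply (P5) and (P3) to the predicate $A(x,y)\Rightarrow A(x,y')$, with $x$ dinatural. This gives a morphism $\tau_A:E(y,y')\times A(x,y)\to A(x,y')$ with $\tau_A(\refl,u)=u$. For $g:y\to y'$, put $[g]=E(y,g)\refl_y$. Naturality in $y'$ gives $\tau_A([g],u)=A(x,g)u$. Naturality in $x$ then shows that the two actions commute, so $VA$ is a profunctor.

View a cell $\theta:e'\to d'$ as a functor $\two\times\two\to Y$ with $\theta(z,0)=e'z$ and $\theta(z,1)=d'z$. By (P5), with $z$ dinatural, there is a morphism $E_\two(i,j)\to E_Y(\theta(z,i),\theta(z,j))$ that preserves $\refl$. By naturality in $j$, its value at $z$ sends $[0\le1]$ to $[\theta_z]$. Combining it with $\tau_A$ gives a morphism $A(ez,e'z)\to A(ez,d'z)$ in $\cP(1|\two|1)$ with values $A(e_z,\theta_z)$. This and the symmetric argument in the first variable prove (R2).

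By (P6), $V$ extends to the objects of all fibres, and it commutes with reindexing. The pairs related by $|VA|$ over an edge $g$ are the values of the morphisms $\top\to g^*\ell A$. Hence every morphism of $\cP$ preserves them, and $V$ preserves finite products.

It remains to treat $E=E_C$. Fix $a$ and let $F=C(a,-)$. For $p\in E(a,y')$ put $\sigma(p)=\tau_F(p,\id_a)$, so that $\sigma[g]=g$. The morphisms $E(y,y')\times F(y)\to E(a,y')$ given by $[\tau_F(p,g)]$ and $\tau_E(p,[g])$ agree at $p=\refl$, so they are equal by (P3) and (P5). Likewise $\tau_E(p,\refl)=p$. Taking $g=\id_a$ gives $[\sigma(p)]=p$. So the morphism $J(V\refl):\sharp\hom\to VE$, which sends $g$ to $[g]$, is a natural bijection. Its inverse is a morphism by Theorem~\ref{thm:comparison}(3).
\end{proof}

\section{Interpretation}\label{sec:interpretation}

In this section and the next, the shape is the arrow. Interpret each predicate symbol $P$ by $\sharp\sem P$. Every formula then denotes an object $\dsem\varphi$ of $\Darr$. Every derivation of $\Phi\vdash\varphi$ from the logical rules denotes a morphism $\dsem\Phi\to\dsem\varphi$. Cut is composition, and the remaining rules are reindexing and (P1)--(P5). Side hypotheses in the rules for $\bot$, $\lor$ and $\exists$ are handled by the exponentials of Lemma~\ref{lem:fam}.

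By induction on $\varphi$, the decorated profunctor $\dsem\varphi$ depends on the contravariant copy of a variable only if that variable has a negative occurrence, and similarly for the covariant copy. By Theorem~\ref{thm:comparison}(1), every decorated $A$ has natural \emph{comparison maps}
\[\textstyle\int^cUA\twoheadrightarrow U\exists A,\qquad U\forall A\hookrightarrow\int_cUA.\]
Since adjoints compose, we may treat consecutive quantifiers of the same kind as one quantifier over a product. We now give a condition under which the comparison maps are bijective.

\begin{defi}[Loop-free block]
A \emph{block} is a formula presented in one of the forms
\[\exists x_1\cdots\exists x_n.\,(\varphi_1\land\dots\land\varphi_q),\qquad \forall x_1\cdots\forall x_n.\,(\varphi_1\land\dots\land\varphi_q\Rightarrow\psi).\]
For $q=0$ the second form is read as $\forall x_1\cdots\forall x_n.\,\psi$. The \emph{body} of a block is the formula under its quantifiers. Draw an arc $x_i\to x_j$ whenever some $\varphi_p$ has a negative occurrence of $x_i$ and a positive occurrence of $x_j$. Here $i=j$ is allowed, and polarity is computed within $\varphi_p$.

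The block is \emph{loop-free} if there is no directed cycle. In the universal case we also require $\psi$ to be built with $\land$ and $\lor$ from atoms and from formulas in which all occurrences of $x_1,\dots,x_n$ have one and the same polarity.
\end{defi}

\begin{lem}\label{lem:loop}
For a loop-free block, the comparison map at the denotation of its body is bijective.
\end{lem}
\begin{proof}
Fix both copies of the free variables, and let $C$ be the product of the types of $x_1,\dots,x_n$. We obtain decorated profunctors $A_p=\dsem{\varphi_p}$ and $A=\prod_pA_p$ on $(C,C)$. Number the variables so that $j<i$ for every arc $x_i\to x_j$. An arrow $f:a\to b$ of $C$ factors into arrows $f^k:c^{k-1}\to c^k$, where $c^k=(b_1,\dots,b_k,a_{k+1},\dots,a_n)$ and $f^k$ moves only the $k$th coordinate.

\emph{Claim.} If $(u,v)\in A[f,f]$, there are $u=u^0,\dots,u^n=v$ with $(u^{k-1},u^k)\in\flat UA[f^k,f^k]$.

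It suffices to prove this for one factor $A_p$. Let $m$ be the largest index of a variable with a positive occurrence in $\varphi_p$, or $0$ if there is none. Then $A_p(x,y)$ depends only on the coordinates of $x$ above $m$ and on the coordinates of $y$ up to $m$. For $k\le m$, let $u^k\in A_p(c^k,c^k)=A_p(a,c^k)$ be the image of $u$ along $a\to c^k$. For $k\ge m$, let $u^k\in A_p(c^k,c^k)=A_p(c^k,b)$ be the image of $v$ along $c^k\to b$. At $k=m$ these are $A_p(a,f)u$ and $A_p(f,b)v$, which agree because the decoration lies below $\sharp$. The required element of $A_p(c^k,c^{k-1})$ is $u^{k-1}$ if $k\le m$, and $u^k$ if $k>m$. This proves the claim.

By the claim, every identification made in $\exists A$ already holds in the coend. This settles the existential case.

In the universal case, $B=\dsem\psi$ carries the decoration $\sharp$. Indeed, this holds for atoms by definition and for formulas of one polarity by Theorem~\ref{thm:comparison}(3), and $\sharp$ commutes with products and coproducts. An element of the end is a dinatural transformation $\alpha:UA\to UB$, and we must show that it preserves the relations. Let $(u,v)\in A[f,f]$. By the claim and dinaturality, $(\alpha u^{k-1},\alpha u^k)\in B[f^k,f^k]$ for each $k$. The relations $\sharp$ compose: if $B(\id,g)w=B(g,\id)w'$ and $B(\id,h)w'=B(h,\id)w''$, then
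\[B(\id,hg)w=B(g,h)w'=B(hg,\id)w''.\]
Hence $(\alpha u,\alpha v)\in B[f,f]$.
\end{proof}

\begin{defi}[Left, right and loop-free formulas]
\emph{Left} and \emph{right} formulas are generated as follows.
\begin{itemize}[leftmargin=1.2em]
\item Atoms, $\top$ and $\bot$ are both left and right. Each class is closed under $\land$ and $\lor$.
\item $\psi\Rightarrow\varphi$ is right if $\psi$ is left and $\varphi$ is right. It is left if $\psi$ is right and $\varphi$ is left.
\item Right formulas are closed under $\forall$, and left formulas under $\exists$.
\item A loop-free existential block with right body is right. A loop-free universal block with left body is left.
\end{itemize}
A formula is \emph{loop-free} if it is built from atoms using the propositional connectives and loop-free blocks.
\end{defi}

\begin{thm}[Cut for ordinary ends and coends]\label{thm:transfer}\leavevmode
\begin{enumerate}[leftmargin=2em]
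\item The comparison maps induce natural transformations $i_\varphi:\sem\varphi\to U\dsem\varphi$ for left $\varphi$, and $j_\varphi:U\dsem\varphi\to\sem\varphi$ for right $\varphi$. For loop-free $\varphi$ they are mutually inverse.
\item Let $\Phi$ consist of left formulas and let $\varphi$ be right. Every derivation $\pi$ of $\Phi\vdash\varphi$, with no restriction on its cuts or intermediate formulas, yields a dinatural transformation
\[j_\varphi\circ\dsem\pi\circ i_\Phi:\sem\Phi\to\sem\varphi.\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Argue by induction. Atoms get identity maps. The functor $U$ commutes with the propositional connectives, which are functorial in natural transformations, contravariantly on the left of $\Rightarrow$. For a left existential and a right universal, take
\[\textstyle\int^c\sem\varphi\to\int^cU\dsem\varphi\to U\exists\dsem\varphi,\qquad U\forall\dsem\varphi\to\int_cU\dsem\varphi\to\int_c\sem\varphi.\]
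For loop-free blocks, use the inverse comparison maps given by Lemma~\ref{lem:loop}. If $\varphi$ is loop-free, then at each step $i$ and $j$ are built from mutually inverse maps.

(2) The family $\dsem\pi$ is dinatural by Theorem~\ref{thm:comparison}(2). Composing with natural transformations preserves dinaturality.
\end{proof}

In particular, a derivation that uses only loop-free formulas is computed by the usual operations on ends and coends, with cut as pointwise composition, and the result is always dinatural.

\begin{exa}[The coend calculus]
The following formulas are loop-free, and they can be nested at will in place of predicates of a single variance.
\begin{center}
\begin{tabular}{ll}
Natural transformations & $\forall x.\,Fx\le Gx$\\
Right Kan extension & $\forall x.\,(a\le Fx\Rightarrow P(x))$\\
Left Kan extension & $\exists x.\,(Fx\le a\land P(x))$\\
Exponential of copresheaves & $\forall x.\,(a\le x\land P(x)\Rightarrow Q(x))$\\
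Day convolution & $\exists x\exists y.\,(P(x)\land Q(y)\land x\otimes y\le a)$\\
Composite of profunctors & $\exists y.\,(P(x\mid y)\land Q(y\mid z))$\\
Maps out of a composite & $\forall x\forall y\forall z.\,(P(x\mid y)\land Q(y\mid z)\Rightarrow R(x\mid z))$
\end{tabular}
\end{center}
The trace $\exists x.\,x\le x$ is not loop-free.
\end{exa}

\begin{thm}[Every loop is an obstruction]\label{thm:sharp}
Let $B(\vec x)$ be a conjunction of atoms whose arguments are tuples of the variables $\vec x$, all of one base type. Suppose its arcs contain a directed cycle, and let $K$ be a new nullary predicate. Consider the sequents
\[\forall y.B(y,\dots,y)\vdash\exists\vec x.B(\vec x),\qquad\qquad \forall y.B(y,\dots,y),\ \forall\vec x.(B(\vec x)\Rightarrow K)\vdash K\]
in a context with one variable $z$, each derived by instantiating every quantifier at $z$. There is an interpretation in which neither derivation, computed with ordinary ends and coends, is dinatural.
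\end{thm}
\begin{proof}
Interpret the base type by $\two$, each $P(\vec n\mid\vec p)$ in $B$ by $\prod_{i,j}\hom(n_i,p_j)$, and $K$ by $\{0,1\}$. Then $\sem B(\vec x',\vec x)$ is a singleton if $x'_i\le x_j$ for every arc $x_i\to x_j$, and is empty otherwise. In particular, $\forall y.B(y,\dots,y)$ denotes a singleton.

Suppose $x_1$ lies on a cycle. If $\vec x\le\vec x'$ and $\sem B(\vec x',\vec x)$ is inhabited, then $x_i\le x'_i\le x_j$ along every arc. Going round the cycle gives $x_1=x'_1$. Hence $\kappa(\vec x,*)=x_1$ is a dinatural transformation $\sem B\to K$. It induces a function on the coend, and it is an element of the end $\sem{\forall\vec x.(B\Rightarrow K)}$.

The first derivation returns the class of $(z,\dots,z)$, on which $\kappa$ takes the value $z$. The second, applied to $\kappa$, returns $z$. Both sides of each sequent are constant in $z$, so a dinatural family would take the same value at $z=0$ and $z=1$.
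\end{proof}

The block $\forall y.B(y,\dots,y)$ is loop-free, so the given cycle is the only way in which these sequents violate the hypothesis of Theorem~\ref{thm:transfer}.

\begin{rem}[Categories validate more than preorders]\label{rem:incomplete}
Let $M$ be contravariant and $P$ covariant. The sequent $\forall z.(M(z)\lor P(z)),\ a\le b\vdash M(b)\lor P(a)$ is inhabited in $\Darr$. An element $w$ of the end uses the same summand throughout each connected component, so we may return $w_b$ or $w_a$ according to that summand. The sequent fails in the preorder semantics on $\two$, with $M$ true only at $0$ and $P$ true only at $1$. Hence it is not derivable.
\end{rem}

\section{Dependent Directed Type Theory}\label{sec:dependent}

Graphs form a presheaf category, so they model extensional Martin-L\"of type theory with $\Pi$, $\Sigma$ and equality types~\cite{Hof97}. Contexts are graphs, and types in context $G$ correspond to maps $H\to G$. We fix a Grothendieck universe of small sets and allow larger graphs. Throughout this section we reason in this type theory, in an arbitrary context.

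Call a type a \emph{set} if it comes from a family. This means that an edge of $H$ is determined by its image and its endpoints, and that edges over reflexive edges are reflexive. Monomorphisms have this property, and it is stable under composition. So equality types are sets, and sets are closed under $\Sigma$.

Let $I$ be the graph generated by one edge $\iota$ from $0$ to $1$. A section of a family is determined by its values on vertices. It follows that, for a set $A$ in context $G$,
\begin{equation}\label{eq:const}
p(0)=p(1)\qquad\text{for every term }p:I\to A,
\end{equation}
because each edge $(rv,\iota)$ of $G\times I$ lies over a reflexive edge of $G$.

The $\Pi$-type of a set $A$ along any $p:H\to G$ is again a set. Indeed, its edges over $e:I\to G$ are the sections of $A$ over $I\times_GH$, which is the description of $\forall_pA$ in Lemma~\ref{lem:fam}. That lemma also provides a quantifier $\exists$ on sets, over arbitrary types.

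A \emph{category} is a type of objects together with \emph{sets} $\hom(a,b)$, identities and composition, satisfying the usual laws. A \emph{set-valued functor} is a set depending on an object, together with a functorial action.

\begin{exa}[Small categories and the universe]
A small category $C$ gives a category $NC$, with the graph $NC$ as objects and the family $|{\hom}|$ as arrows. Closed functors $NC\to ND$ are just functors $F:C\to D$, because $(\id_a,f)\in\hom[ra,f]$ forces the edge $f$ to be sent to $Ff$. Closed terms of $\prod_x\hom(Fx,Gx)$ are natural transformations. By Theorem~\ref{thm:comparison}(3), closed set-valued functors on $NC$ are ordinary ones.

As in~\cite{AGJ14}, let $\mathsf{Set}$ be the graph of small sets and relations, with equality relations as reflexive edges. It classifies small families. We make it a category by putting $\hom(X,Y)=(X\to Y)$.
\end{exa}

An \emph{indexed category} $A$ over a category $X$ consists of categories $A(x)$ with strictly functorial transport functors, written $a\mapsto k\cdot a$. Categories are the case $X=1$. Set-valued functors give indexed categories, with equality types as homs. We recall the usual type formers.

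\begin{itemize}[leftmargin=1.2em]
\item $A^\op$ is the fibrewise opposite. It has the same objects as $A$.
\item $X.A$ is the Grothendieck construction, with arrows $(k,m):(x,a)\to(x',a')$ for $m:k\cdot a\to a'$. For $B$ over $X.A$, put $(\Sigma_AB)(x)=A(x).B(x,-)$, with transport $k\cdot(a,b)=(k\cdot a,(k,\id)\cdot b)$.
\item Let $A$ be indexed over $X^\op$, with transport $k^*$. Let $B$ be indexed over the category with arrows $(k,m):(x,a)\to(x',a')$ for $k:x\to x'$ and $m:a\to k^*a'$. An object of $(\Pi_AB)(x)$ is a family $\sigma(a):B(x,a)$ with functorial maps $\sigma(m):m\cdot\sigma(a)\to\sigma(a')$ for $m:a\to a'$ in $A(x)$. Arrows are natural families, and transport is $(k\cdot\sigma)(a')=(k,\id)\cdot\sigma(k^*a')$.
\end{itemize}
Products, categories of elements and functor categories are special cases. So is the twisted arrow category $\Tw(C)=(C^\op\times C).\hom$, whose arrows are $(k,l):f\to lfk$.

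\begin{defi}[Directed category]
Let $\Fact(A)$ be the type of functorial factorizations of the fibres of $A$ that are strictly preserved by transport. Such a factorization writes each arrow $f:a\to b$ as
\[a\xrightarrow{\ u_f\ }Kf\xrightarrow{\ v_f\ }b,\]
where $K$ is a functor on the arrow category and $u,v$ are natural. There are two trivial factorizations: $L$ has $(u_f,v_f)=(\id,f)$, and $R$ has $(u_f,v_f)=(f,\id)$.

Two terms of a type $T$ are \emph{linked} if they are related by the equivalence relation generated by $p(0)\sim p(1)$, for terms $p:I\to T$. We call $A$ \emph{directed} if $L$ and $R$ are linked in $\Fact(A)$.
\end{defi}

Functions and substitutions preserve linked terms. By~\eqref{eq:const}, linked terms of a set are equal.

\begin{thm}[Closure]\label{thm:closure}
Every $NC$, the universe $\mathsf{Set}$, and every set-valued functor is directed. Directedness is stable under substitution and under reindexing along functors. If $A$ and $B$ are directed, so are $A^\op$ and $\Sigma_AB$. If $B$ is directed, so is $\Pi_AB$.
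\end{thm}
\begin{proof}
\emph{Base cases.} For a set-valued functor, $L=R$. For $NC$ and $\mathsf{Set}$ we construct a factorization in context $I$ that restricts to $L$ and $R$. Homs are sets, so $L$ and $R$ prescribe all the data except the object part of $K$ on edges over $\iota$, and all equations are checked on vertices.

What is needed is therefore the following. Given edges $e$ from $a$ to $a'$ and $d$ from $b$ to $b'$, and $(f,f')\in\hom[e,d]$, we must give an edge $K$ from $a$ to $b'$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item $(\id_a,f')\in\hom[e,K]$ and $(f,\id_{b'})\in\hom[K,d]$;
\item $(k,l')\in\hom[K,\tilde K]$ whenever $\tilde K$ is the edge for $(g,g')\in\hom[\tilde e,\tilde d]$, and $(k,k')\in\hom[e,\tilde e]$ and $(l,l')\in\hom[d,\tilde d]$ satisfy $lf=gk$ and $l'f'=g'k'$.
\end{enumerate}
For $NC$, take $K=df=f'e$. Then (i) is immediate, and (ii) reads $l'df=\tilde dlf=\tilde dgk$. For $\mathsf{Set}$, take $K=\{(x,y')\mid(fx,y')\in d\}$. The first half of (i) holds because $f\times f'$ maps $e$ into $d$, and the second half holds by definition. For (ii), if $(fx,y')\in d$ then $(gkx,l'y')=(lfx,l'y')\in\tilde d$.

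\emph{Reindexing and opposites.} Substitution and reindexing restrict factorizations and preserve $L$ and $R$. Exchanging $u$ and $v$ gives a function $\Fact(A)\to\Fact(A^\op)$ that exchanges $L$ and $R$.

\emph{Dependent products.} Given a factorization of $B$, factor $\alpha:\sigma\to\sigma'$ through the object $a\mapsto K(\alpha_a)$. Its action on $m:a\to a'$ is
\[K(\sigma(m),\sigma'(m)):m\cdot K(\alpha_a)=K(m\cdot\alpha_a)\to K(\alpha_{a'}).\]
This defines a function $\Fact(B)\to\Fact(\Pi_AB)$ that preserves $L$ and $R$.

\emph{Dependent sums.} Consider an arrow $(f,m):(a,b)\to(a',b')$, and a commutative square $((k,n),(l,n'))$ from it to an arrow $(g,\tilde m)$. A factorization of $A$ gives a factorization of $\Sigma_AB$ by
\[(a,b)\xrightarrow{(u_f,\id)}(Kf,\,u_f\cdot b)\xrightarrow{(v_f,m)}(a',b'),\qquad\text{acting on the square by }(K(k,l),\,u_g\cdot n).\]
A factorization of $B$ gives one by
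\[(a,b)\xrightarrow{(f,u_m)}(a',Km)\xrightarrow{(\id,v_m)}(a',b'),\qquad\text{acting on the square by }(l,\,K(g\cdot n,n')).\]
In the second formula, $(g\cdot n,n')$ is a square from $l\cdot m$ to $\tilde m$, and $l\cdot Km=K(l\cdot m)$. Functoriality, naturality and preservation by transport are inherited from the given factorization. Let $M$ be the factorization through $(a',f\cdot b)$, acting on the square by $(l,g\cdot n)$. The first construction sends $L,R$ to $L,M$, and the second sends $L,R$ to $M,R$. Hence $L$ and $R$ are linked.
\end{proof}

\begin{thm}[Directed path induction]\label{thm:J}
Let $C$ be a directed category in any context, for instance a fibre of a directed indexed category.
\begin{enumerate}[leftmargin=2em]
\item For every set-valued functor $M$ on $\Tw(C)$, restriction to identities is an isomorphism
\[\prod_{a,b}\ \prod_{f:\hom(a,b)}M(f)\ \cong\ \prod_zM(\id_z).\]
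\item For every set-valued functor $P$ on $C^\op\times C$, the set $\prod_zP(z,z)$ is its end, and $\exists_zP(z,z)$ is its coend among sets.
\item For two such functors $P$ and $Q$, every term of $\prod_z(P(z,z)\to Q(z,z))$ is dinatural. In particular, dinatural transformations compose.
\end{enumerate}
\end{thm}
\begin{proof}
In any extension of the context, a function from $\Fact(C)$ to a set takes the same value at $L$ and $R$. We use this three times, for an arrow $f:a\to b$.

(1) Put $J(w)(f)=M(\id,f)(w_a)$, so that $J(w)(\id)=w$. Given $k$ on the left side, consider the function $\Fact(C)\to M(f)$ with value $M(\id,v_f)(k(u_f))$. At $L$ it gives $M(\id,f)(k(\id_a))$, and at $R$ it gives $k(f)$. So $k$ is $J$ of its restriction.

(2) Given $w:\prod_zP(z,z)$, the function with value $P(u_f,v_f)(w_{Kf})\in P(a,b)$ shows that $P(a,f)w_a=P(f,b)w_b$. So every $w$ lies in the end. Given $p:P(b,a)$, the function with value $[Kf,P(v_f,u_f)p]\in\exists_zP(z,z)$ shows that $[a,P(f,a)p]=[b,P(b,f)p]$. So the coprojections form a cowedge. They are universal among all families of maps into a set, hence among cowedges.

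(3) Apply (2) to the functor $(x,y)\mapsto(P(y,x)\to Q(x,y))$.
\end{proof}

Part (1) realizes Lawvere's suggestion that the twisted arrow category should govern equality. For $C=\mathsf{Set}$ it is directed univalence: function types satisfy the induction principle of directed equality.

A dinatural variable is now simply a variable whose type is the type of objects of a category. It may occur anywhere in later types and terms, and substitution is unrestricted. Polarity matters only when a family is to be given a functorial action, as the motive $M$ must be. For example, if $C$ has small homs, the Yoneda embedding $C\to[C^\op,\mathsf{Set}]$ is an ordinary term between directed categories. Symmetry remains underivable, as $N\two$ shows.

\section{Conclusion and Future Work}\label{sec:conclusion}

The logic of categories has a doctrinal semantics in which equality is hom, proofs are dinatural, and cut is unrestricted. The price is that predicates of mixed variance carry more structure than a profunctor. Theorem~\ref{thm:nogo} shows that profunctors alone cannot suffice, and Theorem~\ref{thm:universal} shows that decorations arise in every standard solution. On loop-free formulas they do not change the underlying profunctor.

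Three questions remain. Remark~\ref{rem:incomplete} raises the problem of axiomatizing the sequents inhabited in $\Darr$. Theorem~\ref{thm:transfer} concerns signatures whose function symbols are covariant, and we do not know the right criterion for $\Ddia$. Finally, Theorem~\ref{thm:J} treats set-valued motives. Passing from graphs to cubical or simplicial objects may give a version for higher categories.

\end{document}
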